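\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\temp}{\mathrm{temp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

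\title[Linearized Dirac cohomology]{Linearized Dirac cohomology and extensions between unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two irreducible unitary representations of a $p$-adic general linear group have a non-zero Ext-group if and only if they have the same cuspidal support. This comes from a theorem on graded Hecke algebras with geometric parameters: the Ext-groups between two simple modules are at least as large, in total dimension, as those between the tempered parts of their character formulas. The tool is a square root of the linear part of the Casimir element. Its cohomology vanishes on a standard module exactly when the module is not tempered.

In all types, we show that the tempered part of an Arthur packet is the tempered packet with the same infinitesimal character, which gives a non-vanishing theorem for Ext between Arthur packets. We also give an application to Ext-branching laws.
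\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For real reductive groups, Dirac cohomology refines $(\fg,K)$-cohomology, and so it carries information on Ext-groups of unitary representations \cite{HP}. Barbasch, Ciubotaru and Trapa \cite{BCT} constructed the corresponding theory for graded Hecke algebras, and Ciubotaru and Trapa \cite{CT} related its index to the Euler--Poincar\'e pairing. Chan \cite{Ch2} proved that only the twisted-elliptic tempered modules, among standard modules, have non-zero Dirac cohomology. He deduced that the Dirac cohomology of a ladder representation is that of the tempered term in its resolution by standard modules.

The Ext-groups themselves are known for few irreducible representations of $p$-adic groups. Casselman and Borel--Wallach treated the case where one of the two is trivial \cite{BW}. Orlik \cite{Or} and Dat \cite{Da} treated generalized Steinberg representations (see also \cite{CSt}). Meyer \cite{Me} and Opdam--Solleveld \cite{OS} treated pairs of tempered representations (see also \cite{Ch1}). Interest in non-tempered unitary representations has grown with the conjectures of Gan, Gross and Prasad \cite{GGP}. Qadri \cite{Qa} considers products of discrete series of $GL(n)$ and their Aubert duals, and Chen \cite{Che} considers modules with one $W$-type. Modules of Arthur type in type $A$ are the subject of a recent preprint of Chan and Zhou \cite{CZ}. We do not use that preprint, and it may overlap with Proposition \ref{prop type A} below.

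For two non-tempered representations, the first question is whether any Ext-group is non-zero. The Euler--Poincar\'e pairing can answer it only for elliptic representations, and Dirac cohomology is zero outside finitely many central characters. In this paper we modify the Dirac operator so that it still discards every non-tempered standard module but keeps every tempered one.

\subsection{Main results}
We write $\Ext^*$ for the direct sum of all Ext-groups. Let $F$ be a non-archimedean local field. For $GL(n,F)$, Ext is taken in the category of smooth representations.

\begin{theorem}[Theorem \ref{thm GL}] \label{thm intro GL}
Let $\pi$ and $\pi'$ be irreducible unitary representations of $GL(n,F)$. Then $\Ext^*(\pi,\pi')\neq 0$ if and only if $\pi$ and $\pi'$ have the same cuspidal support. In that case
\[ \dim \Ext^*(\pi,\pi')\geq 2^k, \]
where $k$ is the number of segments of the irreducible generic representation with that support.
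\end{theorem}

Thus Wigner's lemma has a converse on the whole unitary dual of $GL(n,F)$. The converse fails without unitarity, already for $n=4$ (Example \ref{ex fail}).

Theorem \ref{thm intro GL} rests on a result for all types. Let $G$ be a complex connected reductive group with Lie algebra $\fg$, and let $\HH$ be the graded Hecke algebra of a cuspidal triple for $G$. Central characters of $\HH$ are given by semisimple classes in $\fg$. Let $h$ be the middle element of an $\mathfrak{sl}_2$-triple, and let $L$ be a simple module with central character $h$. Write $[L]=\sum_E q(L,E)[E]$ in the basis of standard modules. Define the \emph{tempered part} of $L$ by
\begin{equation} \label{eqn temp part}
 L^{\temp}=\bigoplus_{E \text{ tempered}} E^{\oplus |q(L,E)|},
\end{equation}
and extend this additively to semisimple modules.

\begin{theorem}[Theorem \ref{thm main}] \label{thm intro main}
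For any simple $\HH$-modules $L$ and $L'$ with central character $h$,
\[ \dim \Ext^*_{\HH}(L,L')\ \geq\ \dim \Ext^*_{\HH}(L^{\temp},L'^{\,\temp}). \]
In particular, $\Ext^*_{\HH}(L,L')\neq 0$ whenever some tempered module occurs in both character formulas.
\end{theorem}

The right hand side is determined by Kazhdan--Lusztig multiplicities and the known Ext-groups of tempered modules. No ellipticity or unitarity is assumed.

An Arthur parameter with real infinitesimal character is a homomorphism $\psi:SL_2\times SL_2\to G$. Let $X_\psi$ be the sum of the $\HH$-modules in its microlocal Arthur packet \cite{ABV,Vo}, with their multiplicities (Section \ref{ss packets}). Let $\psi^{\Delta}$ be the tempered parameter $(g,g')\mapsto\psi(g,g)$.

\begin{theorem}[Theorem \ref{thm packet} and Corollary \ref{cor packet}] \label{thm intro packet}
We have $X_\psi^{\temp}\cong X_{\psi^\Delta}$. If $\HH$ is the equal parameter algebra of $G$, then $\Ext^*_{\HH}(X_\psi,X_{\psi'})\neq 0$ if and only if $\psi^\Delta$ and $\psi'^{\Delta}$ are conjugate.
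\end{theorem}

Our last result concerns restriction from $GL(n+1,F)$ to $GL(n,F)$. For $\pi$ of Arthur type, let $\pi^-$ be its shifted highest derivative.

\begin{corollary}[Theorem \ref{thm branching}] \label{cor intro branching}
Let $\pi=\pi_1\times\pi_2$ and $\pi'=\pi_1'\times\pi_2'$ be representations of $GL(n+1,F)$ and $GL(n,F)$, with all four factors of Arthur type. Suppose that $\pi_1^-$ and $\pi_1'$ have the same cuspidal support, and that so do $\pi_2$ and $(\pi_2')^-$. Then $\Ext^*_{GL(n,F)}(\pi,\pi')\neq 0$.
\end{corollary}

With isomorphism in place of equal support, the hypothesis is the relevance condition of \cite{GGP}, which governs $\Hom$ \cite{Ch3}. An Ext-analogue for the class of representations mentioned above is due to Qadri \cite{Qa}.

\subsection{Outline of the proof of Theorem \ref{thm intro main}}
Near the central character $h$, Lusztig identifies $\HH$ with a graded algebra $A$ of equivariant Ext-groups of perverse sheaves on $\fg_2=\{x:[h,x]=2x\}$. The Dirac element of \cite{BCT} is essentially a square root of the Casimir element. In $A$, the Casimir element takes the form
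\[ \langle h+y,h+y\rangle=\langle h,h\rangle+2\langle h,y\rangle+\langle y,y\rangle . \]
We keep only the linear term $z=\langle h,y\rangle$. On a projective resolution of a simple module, the differential can be corrected to an operator $\cD$ with $\cD^2=z$. This defines a space $H_{\cD}(L,L')$ of dimension at most $\dim\Ext^*(L,L')$.

We compute $H_{\cD}(L,L')$ one orbit of $\fg_2$ at a time. A non-open orbit carries a family of non-tempered standard modules, along which $z$ has non-zero derivative. Differentiating $\cD^2=z$ shows that such an orbit contributes nothing. This step plays the role of Chan's vanishing theorem. On the open orbit $z$ is zero. That orbit is affine, and we use this to show that $L$ restricts there to the semisimple module $L^{\temp}$.

Several ingredients come from elsewhere. The correction of the differential is the construction of Shamash and Eisenbud \cite{Ei}. Differentiating a matrix factorization is a standard device; see \cite{Dy}. Dirac operators are viewed as matrix factorizations by Freed and Teleman \cite{FT}. The filtration of $A$ by orbits, and the reading of minimal resolutions from standard sheaves, are developed by Kato \cite{Ka} using weights. Proposition \ref{prop linear} is in that spirit, with a different proof.

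\section{Preliminaries}

\subsection{The graded Hecke algebra} \label{ss gha}
Fix a cuspidal triple for $G$. Let $\HH=S(V)\otimes\CC[W]$ be the associated algebra of Lusztig \cite{Lu2}, with the central variable $\mathbf r$ set equal to $1$. The trivial local system on a maximal torus gives the equal parameter algebra. We use the convention of \cite{Lu4} for temperedness. It differs from the usual one by the Iwahori--Matsumoto involution, which preserves Ext-groups.

Put $\ell=\dim V$. The algebra $\HH$ is free of finite rank over its center $S(V)^W$, and it is isomorphic to its opposite. Every module $X$ has a projective resolution with terms $\HH\otimes_{\CC[W]}(\wedge^iV\otimes X)$ \cite{Ch1}. So $\HH$ has global dimension at most $\ell$, and $\Ext^*_{\HH}(X,Y)$ is the cohomology of a complex
\begin{equation} \label{eqn koszul}
\Hom_W(\wedge^{\bullet}V\otimes X,Y),
\end{equation}
whose differential depends polynomially on the actions of $V$ on $X$ and $Y$.

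Fix a faithful representation $U$ of $G$ containing the adjoint representation, and put $\langle x,y\rangle=\mathrm{tr}_U(xy)$. This invariant form on $\fg$ is non-degenerate. It is positive on the differential of any non-trivial cocharacter.

\subsection{Geometric realization}
Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ such that $h$ is a central character of $\HH$. Let $\fg_i$ be the $i$-eigenspace of $\mathrm{ad}(h)$, and let $G_0$ be the centralizer of $h$. The group $G_0$ has finitely many orbits on $\fg_2$. The orbit $\cO_e$ of $e$ is open. Its stabilizer is the centralizer of the triple, which is reductive, so $\cO_e$ is affine. Let $j:\cO_e\to\fg_2$ be the inclusion.

All complexes of sheaves are $G_0$-equivariant, and $\Hom^\bullet(\cF,\cF')=\bigoplus_k\Hom(\cF,\cF'[k])$. Put
\[ C=H^\bullet_{G_0}(\mathrm{pt})=\CC[\fg_0]^{G_0}, \]
with linear functions in degree $2$. Let $\xi=(\cO_\xi,\cE_\xi)$ be an orbit with an irreducible equivariant local system. We write $d_\xi=\dim\cO_\xi$, $j_\xi$ for the inclusion of $\cO_\xi$, and $\IC_\xi$ for the simple perverse sheaf.

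The simple modules $L_\xi$ and the standard modules $E_\xi$ with central character $h$ are indexed by a set $\Xi$ of such pairs. Define
\[ \cL=\bigoplus_{\xi\in\Xi}\IC_\xi,\qquad A=\Hom^\bullet(\cL,\cL). \]
Then $A$ is a non-negatively graded $C$-algebra, and $A^0=\bigoplus_\xi\CC 1_\xi$ for orthogonal idempotents $1_\xi$. Let $\widehat A$ and $\widehat C$ be the completions at $C^{>0}$. Let $\widehat\HH$ be the completion of $\HH$ at $h$.

\begin{theorem}[Lusztig] \label{thm lusztig}
\leavevmode
\begin{enumerate}
\item The algebra $A$ is finite over $C$, and $\widehat\HH$ is a finite $\widehat C$-algebra. There is a $\widehat C$-linear isomorphism $\widehat A\cong\epsilon\widehat\HH\epsilon$, for an idempotent $\epsilon$ with $\widehat\HH\epsilon\widehat\HH=\widehat\HH$. It matches $L_\xi$ with the one-dimensional $A$-module on which $1_\xi$ acts by $1$.
\item For an orbit $i:\cO\to\fg_2$, the complexes $i^*\IC_\xi$ and $i^!\IC_\xi$ have cohomology only in degrees congruent to $d_\xi$ modulo $2$.
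\item For $\xi\in\Xi$, only local systems $\cE_\eta$ with $\eta\in\Xi$ occur in the cohomology of $i^!\IC_\xi$. The total multiplicity of $\cE_\eta$ is $[E_\eta:L_\xi]$.
\item The module $E_\eta$ is tempered if and only if $\cO_\eta=\cO_e$. In that case $E_\eta=L_\eta$.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are in \cite[Sections 8 and 10]{Lu2}; see also \cite[Theorems A--D]{So}. Part (2) is the odd vanishing theorem of \cite{Lu3} together with Verdier duality. Part (4) is \cite[Theorem 1.21]{Lu4}. These references use the group $G_0\times\CC^\times$. It is the product of $G_0$ and the torus with Lie algebra $\CC(h,1)$, which acts trivially on $\fg_2$. Splitting off this torus and setting $\mathbf r=1$ gives (1) as stated.

From now on $A$-modules are graded and finitely generated, and $\Hom_A$ includes maps of all degrees. We also write $L_\xi$ for the simple $A$-module, placed in degree $0$.

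\begin{lemma} \label{lem homological}
We have $\Ext^i_\HH(L_\xi,L_{\xi'})\cong\Ext^i_A(L_\xi,L_{\xi'})$. The $C$-module $A$ is Cohen--Macaulay of dimension $\ell$. The minimal projective resolution of a left or right $A$-module has length at most $\ell$.
\end{lemma}

\begin{proof}
Completion is flat, and it does not change Ext-groups between modules killed by the maximal ideal. This gives the first claim, and shows that $\widehat A$ has global dimension at most $\ell$. A minimal graded resolution stays minimal after completion, which gives the last claim. Finally, $\widehat\HH$ is free over a regular local ring of dimension $\ell$ that is finite over $\widehat C$, and $\widehat A$ is a $\widehat C$-module summand of $\widehat\HH$.
\end{proof}

\subsection{The filtration by orbits}
Let $i:\cO\to\fg_2$ be an orbit and let $x\in\cO$. Let $G_x$ be a Levi factor of the stabilizer of $x$ in $G_0$. Put
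\[ \Gamma_x=G_x/G_x^\circ,\qquad R_x=H^\bullet_{G_x^\circ}(\mathrm{pt})=\CC[\mathrm{Lie}\,G_x]^{G_x^\circ}. \]
The ring $R_x$ is a polynomial ring in even degrees, and it is finite over $C$. Let $M_x^*$ and $M_x^!$ be the $G_x^\circ$-equivariant cohomology of the stalks at $x$ of $i^*\cL$ and $i^!\cL$. They carry commuting actions of $A$ and $R_x\rtimes\Gamma_x$.

\begin{lemma} \label{lem filtration}
The $R_x$-modules $M_x^*$ and $M_x^!$ are free of finite rank. The bimodule $A$ has a finite filtration with one layer
\[ J_{\cO}=\Hom_{R_x}(M_x^*,M_x^!)^{\Gamma_x} \]
for each orbit. The top layer is the quotient algebra $B=\Hom^\bullet(j^*\cL,j^*\cL)$, which belongs to $\cO_e$.
\end{lemma}

\begin{proof}
Since $R_x$ is even, a $G_x^\circ$-equivariant complex on a point with cohomology in one parity is a sum of shifts of the constant sheaf. By Theorem \ref{thm lusztig}(2), this gives the freeness and identifies $J_\cO$ with $\Hom^\bullet(i^*\cL,i^!\cL)$. It also shows that $1_{\xi}J_\cO1_{\xi'}$ lives in degrees congruent to $d_\xi+d_{\xi'}$.

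Let $Y$ be an open union of orbits in which $\cO$ is closed. There is a long exact sequence of $A$-bimodules
\[ \cdots\to J_\cO\to\Hom^\bullet(\cL|_Y,\cL|_Y)\to\Hom^\bullet(\cL|_{Y\setminus\cO},\cL|_{Y\setminus\cO})\to\cdots . \]
By induction on the number of orbits in $Y$, all terms have the same parity property. So the connecting maps vanish.
\end{proof}

Note that $B$ lives in even degrees. Its degree zero part is spanned by the $1_\eta$ with $\cO_\eta=\cO_e$.

\section{The linearized Dirac operator}

\subsection{The linear part of the Casimir element}
Define $z\in C^2$ by $z(y)=\langle h,y\rangle$ for $y\in\fg_0$. We use the same letter for its images in $A$ and in $R_x$.

\begin{lemma} \label{lem z}
\leavevmode
\begin{enumerate}
\item The element $z$ is zero in $R_e$, and hence in $B$.
\item If $x\notin\cO_e$, then $R_x$ has a derivation $\partial$ of degree $-2$ with $\partial z=1$.
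\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ centralizes $e$, then $\langle h,y\rangle=\langle[e,f],y\rangle=\langle f,[y,e]\rangle=0$. This proves (1).

For (2), complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h_x,f_x)$ with $h_x\in\fg_0$ and $f_x\in\fg_{-2}$. (All three are zero if $x=0$.) We may take for $G_x$ the centralizer of this triple in $G_0$. The element $\nu=h-h_x$ centralizes the triple and is fixed by $G_x$. So it lies in the center of $\mathrm{Lie}\,G_x$, and differentiation along $\nu$ is a derivation $\partial_\nu$ of $R_x$.

If $\nu=0$, then $[\fg_0,x]=\fg_2$ by $\mathfrak{sl}_2$-theory, and $x\in\cO_e$. Thus $\nu\neq0$. Since $h$ and $h_x$ are differentials of commuting cocharacters, $\langle\nu,\nu\rangle>0$. As in (1), $\langle h_x,\nu\rangle=0$. Therefore $\partial_\nu z=\langle h,\nu\rangle=\langle\nu,\nu\rangle\neq0$, and we rescale.
\end{proof}

\subsection{The operator $\cD$}
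Let $X$ be a finite-dimensional $A$-module with $zX=0$, for instance a simple module. Let $P=\bigoplus_iP_i$ be its minimal projective resolution, with differential $\sigma_0$. We call the grading of each $P_i$ the \emph{internal degree}.

\begin{lemma}[cf. {\cite[Section 7]{Ei}}] \label{lem homotopies}
There are $A$-linear maps $\sigma_k:P_i\to P_{i+2k-1}$ of internal degree $2k$, for $k\geq1$, such that $\cD=\sigma_0+\sigma_1+\sigma_2+\cdots$ satisfies $\cD^2=z$.
\end{lemma}

\begin{proof}
Multiplication by $z$ lifts the zero map of $X$, so $z=\sigma_0\sigma_1+\sigma_1\sigma_0$ for some $\sigma_1$. Let $k\geq2$. Suppose that $\cD_k=\sigma_0+\dots+\sigma_{k-1}$ satisfies $\cD_k^2=z+\tau+\cdots$, where $\tau$ has internal degree $2k$ and the omitted terms have larger internal degree. Since $\cD_k$ commutes with $\cD_k^2-z$, the map $\tau$ commutes with $\sigma_0$. It represents a class in $\Ext_A^{2-2k}(X,X)=0$. Hence $-\tau=\sigma_0\sigma_k+\sigma_k\sigma_0$ for some $\sigma_k$. The process stops because $P$ has finite length.
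\end{proof}

We fix one such $\cD$ for each $X$. Give an element of $P_i$ of internal degree $a$ the \emph{total degree} $a-i$. Every $\sigma_k$ has total degree $1$, and so does $\cD$.

\begin{definition}
Let $(P,\cD)$ and $(P',\cD')$ be attached to $X$ and $X'$. For $\phi\in\Hom_A(P,P')$ of total degree $p$, put
\[ \delta\phi=\cD'\phi-(-1)^p\phi\cD . \]
Then $\delta^2\phi=z\phi-\phi z=0$. The \emph{linearized Dirac cohomology} of the pair is
\[ H_{\cD}(X,X')=\ker\delta/\mathrm{im}\,\delta . \]
\end{definition}

\begin{lemma} \label{lem bound}
There is a spectral sequence from $\Ext^*_A(X,X')$ to $H_{\cD}(X,X')$. In particular,
\[ \dim H_{\cD}(X,X')\leq\dim\Ext^*_A(X,X'). \]
Moreover, $H_{\cD}(X,X')$ is the cohomology of $\cD$ on $\Hom_A(P,X')$.
\end{lemma}

\begin{proof}
Filter $\Hom_A(P,P')$ by internal degree. The filtration is finite in each total degree. The part of $\delta$ that preserves the internal degree involves only $\sigma_0$ and $\sigma_0'$, and its cohomology is $\Ext^*_A(X,X')$. This gives the spectral sequence.

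The augmentation $P'\to X'$ kills the image of $\cD'$. So it defines a filtered map of complexes $\Hom_A(P,P')\to\Hom_A(P,X')$, which is an isomorphism on the first page.
\end{proof}

\section{Vanishing theorem}

\subsection{Non-tempered standard modules}
Let $(P,\cD)$ be attached to $X$. For $x\in\fg_2$, put $N_x=\Hom_A(P,M_x^!)$, graded by total degree. Composition with $\cD$ is an $R_x$-linear operator on $N_x$ with square $z$. We again call it $\cD$.

\begin{theorem} \label{thm vanishing}
If $x\notin\cO_e$, there is an $R_x$-linear operator $\kappa$ on $N_x$ of degree $-1$ with $\cD\kappa+\kappa\cD=1$.
\end{theorem}

\begin{proof}
The module $N_x$ is a direct summand of a finite sum of shifts of $M_x^!$. It is therefore a free graded $R_x$-module. Choose a homogeneous basis, and regard $\cD$ as a matrix. Applying the derivation of Lemma \ref{lem z}(2) to the entries of $\cD^2=z\cdot\mathrm{Id}$ gives $\cD\,\partial(\cD)+\partial(\cD)\,\cD=\mathrm{Id}$. Take $\kappa=\partial(\cD)$.
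\end{proof}

\begin{remark}
The standard modules attached to the orbit of $x$ are direct summands of $M_x^!/R_x^{>0}M_x^!$ \cite[Theorem C]{So}. By Lemma \ref{lem bound} and Theorem \ref{thm vanishing}, $H_{\cD}(X,E)=0$ for every $X$ when $E$ is a non-tempered standard module. Theorem \ref{thm main} will show that $H_{\cD}(E,E)\neq0$ for every tempered $E$, twisted-elliptic or not. This should be compared with \cite[Theorem 1.1]{Ch2}.
\end{remark}

\subsection{Localization to the open orbit}
Put $Q=B\otimes_AP$ and $Q'=B\otimes_AP'$. By Lemma \ref{lem z}(1), $\cD$ and $\cD'$ have square zero on $Q$ and $Q'$. So these are differential graded modules over $B$, where $B$ has zero differential.

\begin{corollary} \label{cor localization}
$H_{\cD}(X,X')$ is the cohomology of $\Hom_B(Q,Q')$.
\end{corollary}

\begin{proof}
Since $P$ and $P'$ are projective, Lemma \ref{lem filtration} gives a finite filtration of the complex $\Hom_A(P,P')$ with layers $\Hom_A(P,J_\cO\otimes_AP')$. The layer of the open orbit is $\Hom_B(Q,Q')$. We show that the other layers are acyclic.

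Let $x\in\cO\neq\cO_e$, and put $N_x'=\Hom_A(P',M_x^*)$. There is a natural isomorphism
\[ \Hom_A(P,J_\cO\otimes_AP')\cong\Hom_{R_x}(N_x',N_x)^{\Gamma_x}, \]
as one sees by taking $P=P'=A$. It carries $\delta$ to $\phi\mapsto\phi\cD'-(-1)^p\cD\phi$, for $\phi$ of degree $p$. This formula defines a differential on all of $\Hom_{R_x}(N_x',N_x)$, and $\phi\mapsto(-1)^p\kappa\phi$ is a contracting homotopy for it. Taking invariants under the finite group $\Gamma_x$ is exact, so the layer is acyclic.
\end{proof}

\section{The tempered part of a simple module}

\subsection{A linear resolution}

\begin{proposition} \label{prop linear}
Let $\xi,\eta\in\Xi$ with $\cO_\eta=\cO_e$. Then $\Tor_i^A(1_\eta B,L_\xi)$ is concentrated in internal degree $i$, and
\[ \sum_i\dim\Tor_i^A(1_\eta B,L_\xi)=|q(L_\xi,E_\eta)|. \]
\end{proposition}

\begin{proof}
Put $\cF=j_*\cE_\eta[d_\eta]$. Since $\cO_e$ is affine, $\cF$ is perverse. By adjunction, $1_\eta B=\Hom^\bullet(\cL,\cF)$ as right $A$-modules.

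\smallskip
{\it Step 1: the composition factors of $\cF$.}
Filter $\IC_\xi$ by its costalks along the orbits. By Theorem \ref{thm lusztig}(2) and (3), it is an iterated extension of shifts of the complexes $(j_\zeta)_*\cE_\zeta$ with $\zeta\in\Xi$, and
\[ [\IC_\xi]=\sum_\zeta(-1)^{d_\xi-d_\zeta}[E_\zeta:L_\xi]\,\big[(j_\zeta)_*\cE_\zeta[d_\zeta]\big]. \]
This system is unitriangular. Induction on the orbits shows that $\cF$ lies in the triangulated category generated by the $\IC_\xi$ with $\xi\in\Xi$. Inverting the system gives $[\cF:\IC_\xi]=\pm q(L_\xi,E_\eta)$. As $\cF$ is perverse,
\begin{equation} \label{eqn multiplicity}
[\cF:\IC_\xi]=|q(L_\xi,E_\eta)|.
\end{equation}

\smallskip
{\it Step 2: the degrees in the resolution.}
Let $0\to K_N\to\dots\to K_0\to1_\eta B\to0$ be the minimal projective resolution, with $K_N\neq0$. By minimality, the generators of $K_i$ have degree at least $i$. Let $a_i$ be the largest degree of a minimal generator of $K_i$. We claim that
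\begin{equation} \label{eqn degrees}
a_{i+1}\geq a_i+1\qquad(0\leq i<N).
\end{equation}

As a $C$-module, $1_\eta B$ is a summand of a free $R_e$-module of finite rank. So it is Cohen--Macaulay of dimension $r=\dim R_e$. Choose a homogeneous regular sequence for it of length $r$ in $C^{>0}$. Tensoring $K_\bullet$ with the Koszul complex of this sequence gives a minimal resolution of length $N+r$. Hence $N\leq\ell-r$ by Lemma \ref{lem homological}. By the same lemma, the annihilator of $1_\eta B$ in $C$ contains an $A$-regular sequence of length $\ell-r$. Therefore $\Ext^i_A(1_\eta B,A)=0$ for $i<N$.

The minimal complex $K^i=\Hom_A(K_i,A)$ is thus exact at each $i<N$. The lowest degree of $K^i$ is $-a_i$. A non-zero element of that degree is not in $A^{>0}K^i$, so it is not a coboundary. It must then have non-zero image in $A^{>0}K^{i+1}$. This gives $-a_i\geq1-a_{i+1}$, which is (\ref{eqn degrees}).

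Put $m=a_N-N$. We have shown that the generators of $K_i$ have degrees between $i$ and $i+m$.

\smallskip
{\it Step 3: $m=0$.}
Write $K_i=\Hom^\bullet(\cL,\cK_i)$, where $\cK_i$ has one summand $\IC_\xi[-a]$ for each generator of type $\xi$ and degree $a$. Then $\cK_i[i]$ has perverse cohomology only in degrees $0,\dots,m$, and ${}^pH^m(\cK_N[N])\neq0$.

Put $\cF_0=\cF$. Suppose that $\Hom^\bullet(\cL,\cF_i)$ is the $i$-th syzygy of $1_\eta B$. The surjection from $K_i$ onto it comes from a morphism $\cK_i\to\cF_i$. Complete this to a triangle $\cF_{i+1}\to\cK_i\to\cF_i\to$. Then $\Hom^\bullet(\cL,\cF_{i+1})$ is the next syzygy. In the end $\Hom^\bullet(\cL,\cF_{N+1})=0$. By Step 1, $\cF_{N+1}$ lies in the category generated by the summands of $\cL$, so it is zero. Thus $\cF_N\cong\cK_N$.

The triangles give exact sequences
\[ {}^pH^m(\cF_i[i])\to{}^pH^m(\cF_{i+1}[i+1])\to{}^pH^{m+1}(\cK_i[i])=0 . \]
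So ${}^pH^m(\cF)$ maps onto ${}^pH^m(\cK_N[N])\neq0$. Since $\cF$ is perverse, $m=0$.

\smallskip
It follows that $K_i$ is generated in degree $i$, and that $\cK_i[i]$ is a semisimple perverse sheaf. Its multiplicity of $\IC_\xi$ is the dimension of $K_i\otimes_AL_\xi=\Tor_i^A(1_\eta B,L_\xi)$. The triangles give $[\cF]=\sum_i[\cK_i[i]]$, and (\ref{eqn multiplicity}) completes the proof.
\end{proof}

\subsection{Differential graded modules over $B$}
Let $D(B)$ be the derived category of differential graded $B$-modules.

\begin{lemma} \label{lem dg}
Let $Q$ be a differential graded $B$-module that is finitely generated and projective as a graded module. Suppose that its cohomology $T$ is concentrated in degree $0$. Then $Q$ is a homotopically projective resolution of $T$, where $B$ acts on $T$ through $B^0$.
\end{lemma}

\begin{proof}
Write $d$ for the differential. Suppose that a homogeneous $v\in1_\eta Q$ satisfies $dv\notin B^{>0}Q$. Then $v$ and $dv$ generate a contractible submodule that is a graded direct summand. Dividing by it is a homotopy equivalence. After finitely many such steps we may assume $dQ\subset B^{>0}Q$.

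Since $B^1=0$, the differential sends a generator of degree $a$ into the submodule generated in degrees less than $a$. So $Q$ has a finite filtration whose layers are projective with zero differential, and $Q$ is homotopically projective. The elements of lowest degree are cocycles, and no non-zero one is a coboundary. Hence $Q^{<0}=0$ and $Q^0=T$. The projection $Q\to Q/Q^{>0}=T$ is a quasi-isomorphism.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm main}
Let $L$ and $L'$ be simple $\HH$-modules with central character $h$. Then
\[ \dim\Ext^*_\HH(L,L')\ \geq\ \dim H_{\cD}(L,L')\ =\ \dim\Ext^*_\HH(L^{\temp},L'^{\,\temp}). \]
\end{theorem}

\begin{proof}
The inequality follows from Lemmas \ref{lem homological} and \ref{lem bound}.

Let $Q=B\otimes_AP$ be attached to $L$. The cohomology of $(Q,\sigma_0)$ is $\Tor^A_*(B,L)$. By Proposition \ref{prop linear}, it lies in total degree $0$ and is isomorphic to $L^{\temp}$ as a $B^0$-module. Filter $Q$ by internal degree. The resulting spectral sequence is concentrated in one total degree, so $(Q,\cD)$ has the same cohomology. The same holds for $L'$. Corollary \ref{cor localization} and Lemma \ref{lem dg} now give
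\[ H_{\cD}(L,L')\cong\bigoplus_p\Hom_{D(B)}(L^{\temp},L'^{\,\temp}[p]). \]

Now let $E$ and $E'$ be simple tempered modules, and let $P_E$ be the resolution of $E$. We have $E^{\temp}=E$. So Lemma \ref{lem dg} also shows that $(B\otimes_AP_E,\sigma_0)$ is a homotopically projective resolution of $E$. Therefore $\bigoplus_p\Hom_{D(B)}(E,E'[p])$ is the cohomology of $\sigma_0$ on
\[ \Hom_B(B\otimes_AP_E,E')=\Hom_A(P_E,E'), \]
which is $\Ext^*_A(E,E')=\Ext^*_\HH(E,E')$. Summing over the constituents of $L^{\temp}$ and $L'^{\,\temp}$ proves the equality.
\end{proof}

\section{Arthur packets}

\subsection{Microlocal packets} \label{ss packets}
An Arthur parameter $\psi$ is given by commuting triples $(e_1,h_1,f_1)$ and $(e_2,h_2,f_2)$. Their sum $(e,h,f)$ is the triple of $\psi^\Delta$. If $h$ is not a central character of $\HH$, we put $X_\psi=0$. Otherwise we use the preceding notation for this triple.

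Identify $T^*\fg_2$ with $\fg_2\times\fg_{-2}$ by means of $\langle\,,\rangle$. Let $\Lambda$ be the closed subscheme defined by $[x,y]=0$. As a set, it is the union of the conormal bundles of the orbits. Let $\Lambda_\psi$ be the closure of the conormal bundle of $G_0e_1$. Let $\mu_\psi(\cF)$ be the multiplicity of $\Lambda_\psi$ in the characteristic cycle of a perverse sheaf $\cF$. Following \cite{ABV,Vo,CFMMX}, define
\[ X_\psi=\bigoplus_{\xi\in\Xi}L_\xi^{\oplus\mu_\psi(\IC_\xi)}. \]
For the tempered parameter $\psi^\Delta$, this reads
\[ X_{\psi^\Delta}=\bigoplus_{\cO_\eta=\cO_e}E_\eta^{\oplus\rk\cE_\eta}. \]

The next lemma is a scheme-theoretic form of the regularity of Arthur covectors \cite{ABV,CFMMX}.

\begin{lemma} \label{lem smooth}
The scheme $\Lambda$ is smooth at $(e_1,f_2)$, and $\Lambda_\psi$ is its only component through that point.
\end{lemma}

\begin{proof}
Consider the complex
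\[ \fg_0\to\fg_2\oplus\fg_{-2}\to\fg_0,\qquad v\mapsto([v,e_1],[v,f_2]),\qu (a,b)\mapsto[a,f_2]+[e_1,b]. \]
The image of the first map is the tangent space to the orbit of $(e_1,f_2)$. The kernel of the second is the tangent space to $\Lambda$.

This complex is a graded summand of the Koszul complex of the commuting operators $e_1$ and $f_2$ on $\fg$. On an irreducible $SL_2\times SL_2$-module, the K\"unneth formula gives the middle cohomology of that Koszul complex. It is $\mathrm{coker}\,e_1\otimes\ker f_2$ in the first slot and $\ker e_1\otimes\mathrm{coker}\,f_2$ in the second. The former has $h$-weight at most $0$, and the latter has $h$-weight at least $0$. So neither contributes to $\fg_2\oplus\fg_{-2}$.

The two tangent spaces are therefore equal. Hence $\Lambda$ is smooth at $(e_1,f_2)$, which is a point of $\Lambda_\psi$.
\end{proof}

\subsection{The tempered part of a packet}

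\begin{theorem} \label{thm packet}
$X_\psi^{\temp}\cong X_{\psi^\Delta}$.
\end{theorem}

\begin{proof}
Let $\cO_\eta=\cO_e$. By (\ref{eqn multiplicity}) and the additivity of characteristic cycles, the multiplicity of $E_\eta$ in $X_\psi^{\temp}$ is $\mu_\psi(j_*\cE_\eta[d_\eta])$. We must show that this equals $\rk\cE_\eta$.

Let $U_i$ be the $i$-eigenspace of $h$ on $U$. Define a polynomial on $\fg_2$ by
\[ \Phi(x)=\prod_{i>0}\det(x^i:U_{-i}\to U_i)^{i}. \]
It is non-zero on $\cO_e$ by $\mathfrak{sl}_2$-theory. If $\Phi(x)\neq0$, then $\mathrm{ad}(x)^2$ maps $\fg_{-2}$ onto $\fg_2$, so $[\fg_0,x]=\fg_2$. Hence $\cO_e=\{\Phi\neq0\}$.

The polynomial $\Phi$ is a semi-invariant of $G_0$. The differential of its character is $v\mapsto\sum_i i\,\mathrm{tr}_{U_i}(v)=\langle h,v\rangle$. If $(x,h,y)$ is an $\mathfrak{sl}_2$-triple, then for $v\in\fg_0$
\[ (d\log\Phi)_x([v,x])=\langle[x,y],v\rangle=\langle y,[v,x]\rangle . \]
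Thus $(d\log\Phi)_x=y$.

Let $\Sigma\subset\fg_2\times\fg_{-2}\times\CC$ be the closure of the set of points $(x,t\,(d\log\Phi)_x,t)$ with $x\in\cO_e$ and $t\neq0$. Let $\Sigma_0$ be its scheme-theoretic fiber at $t=0$, which has pure dimension $\dim\fg_2$. By Ginzburg's theorem \cite[Theorem 3.2]{Gi}, the characteristic cycle of $j_*\cE_\eta[d_\eta]$ is $\rk\cE_\eta\cdot[\Sigma_0]$.

We have $[x,y]=th$ on $\Sigma$, so $\Sigma_0$ is a closed subscheme of $\Lambda$. For $t\neq0$, the elements $(e_1+te_2,\ h,\ f_1+t^{-1}f_2)$ form an $\mathfrak{sl}_2$-triple. Hence
\[ (e_1+te_2,\ tf_1+f_2,\ t)\in\Sigma . \]
Letting $t\to0$ gives $(e_1,f_2)\in\Sigma_0$. By Lemma \ref{lem smooth}, $\Sigma_0$ and $\Lambda$ coincide near this point. So $\Lambda_\psi$ has multiplicity one in $[\Sigma_0]$.
\end{proof}

\begin{corollary} \label{cor packet}
If $\psi^\Delta$ and $\psi'^\Delta$ are not conjugate, then $\Ext^*_\HH(X_\psi,X_{\psi'})=0$. If they are conjugate, then
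\[ \dim\Ext^*_\HH(X_\psi,X_{\psi'})\geq\dim\Ext^*_\HH(X_{\psi^\Delta},X_{\psi^\Delta}). \]
For the equal parameter algebra, the right hand side is non-zero.
\end{corollary}

\begin{proof}
An $\mathfrak{sl}_2$-triple is determined up to conjugacy by its middle element. So in the first case the central characters differ. The inequality follows from Theorems \ref{thm main} and \ref{thm packet}. For the equal parameter algebra, $\Xi$ contains the constant local system on $\cO_e$, and so $X_{\psi^\Delta}\neq0$.
\end{proof}

\section{Unitary representations of general linear groups}

\subsection{Segments and Speh modules}
Let $\HH_n$ be the equal parameter algebra of $GL(n,\CC)$. We write $\times$ for parabolic induction and $\nu^t$ for the twist that adds $t$ to all exponents. The sum of the Grothendieck groups of the $\HH_n$ is the polynomial ring on the classes of twisted Steinberg modules, which we denote by their segments $[x,y]$. The monomials are the classes of the standard modules \cite{Ze}. For a real central character, a standard module is tempered if and only if all its segments are centered at $0$. Let $\St(m)$ be the centered segment of length $m$.

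The Speh module $u(a,b)$ is the Langlands quotient of
\[ \nu^{(b-1)/2}\St(a)\times\nu^{(b-3)/2}\St(a)\times\dots\times\nu^{-(b-1)/2}\St(a). \]
Products of Speh modules are simple \cite{Ta1}, and are said to be of \emph{Arthur type}. Tadi\'c's formula \cite{Ta2,LM} states that $[u(a,b)]=\det(\Delta_{ij})_{1\leq i,j\leq b}$. Here $\Delta_{ij}$ is the segment of length $a+i-j$ and center $(b+1-i-j)/2$. It is read as $1$ if the length is zero and as $0$ if the length is negative.

\begin{proposition} \label{prop type A}
If $X$ is of Arthur type, then $X^{\temp}$ is simple. Let $k$ be its number of segments. If $X'$ is of Arthur type with the same central character as $X$, then $\dim\Ext^*_{\HH_n}(X,X')\geq2^k$.
\end{proposition}

\begin{proof}
Apply to Tadi\'c's determinant the ring homomorphism that fixes centered segments and kills the others. For $j\leq\min(a,b)$, all entries of column $j$ have positive length. So exactly one survives, namely $\St(a+b+1-2j)$ in row $b+1-j$. If $a<b$, the complementary minor has rows $1,\dots,b-a$ and columns $a+1,\dots,b$, and it is unitriangular. The image of $[u(a,b)]$ is therefore
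\begin{equation} \label{eqn speh}
 \pm\prod_{j=1}^{\min(a,b)}\St(a+b+1-2j).
\end{equation}
So the image of $[X]$ is, up to sign, the class of one tempered module $E$, and $X^{\temp}=E$. The central character determines $E$, so also $X'^{\,\temp}=E$.

The group $G_e$ is a product of general linear groups of total rank $k$. Hence $B=R_e$ is a polynomial ring in $k$ variables. By the last paragraph of the proof of Theorem \ref{thm main}, or by \cite{OS}, we have $\dim\Ext^*(E,E)=2^k$. Now apply Theorem \ref{thm main}.
\end{proof}

\subsection{The whole unitary dual}
For a unitary cuspidal representation $\rho$ of some $GL(m,F)$, let $u_\rho(a,b)$ be the Speh representation built from $\rho$. We use two known results.

First, by Tadi\'c's classification \cite{Ta1}, an irreducible unitary representation of $GL(n,F)$ is a product of representations $\nu^\alpha u_\rho(a,b)$ with $\alpha$ real and $|\alpha|<\frac12$.

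Second, fix a cuspidal support, and let $n_\rho$ be the number of its members in $\nu^{\mathbb R}\rho$. By \cite{BK} and \cite{Lu1}, the Bernstein block, completed at this support, is Morita equivalent to the completion of $\bigotimes_\rho\HH_{n_\rho}$ at a real central character. The equivalence respects parabolic induction and the classification by multisegments. As in Lemma \ref{lem homological}, it preserves Ext-groups between irreducible objects.

\begin{theorem} \label{thm GL}
Let $\pi$ and $\pi'$ be irreducible unitary representations of $GL(n,F)$. If their cuspidal supports differ, then $\Ext^*(\pi,\pi')=0$. If they agree, then $\dim\Ext^*(\pi,\pi')\geq2^k$, with $k$ as in Theorem \ref{thm intro GL}.
\end{theorem}

\begin{proof}
The first statement follows from the action of the Bernstein center. For the second, the K\"unneth formula reduces us to one $\rho$. We then have two $\HH_n$-modules with the same central character,
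\[ X=\nu^{\alpha_1}X_1\times\dots\times\nu^{\alpha_s}X_s,\qquad X'=\nu^{\alpha_1}X_1'\times\dots\times\nu^{\alpha_s}X_s'. \]
Here the $\alpha_i\in(-\frac12,\frac12)$ are distinct, and the $X_i$ and $X_i'$ are of Arthur type, possibly empty products.

By (\ref{eqn speh}), the support of $\nu^{\alpha_i}X_i$ is a sum of some number $k_i$ of segments centered at $\alpha_i$. The centers of two linked segments differ by at least $1$. So all these segments together form the unique multisegment without linked pairs that has the given support. It is the multisegment of the generic representation \cite{Ze}. The same argument applies to $X'$. Hence $X_i$ and $X_i'$ have the same central character for each $i$, and $k=\sum_ik_i$.

For $t\in\CC^s$, let $X_t$ and $X_t'$ be obtained by replacing each $\alpha_i$ by $t_i$. Take $t$ generic. In the Mackey filtration of the restriction of $X_t'$ to the inducing subalgebra, only the layer $\boxtimes_i\nu^{t_i}X_i'$ has the central character of $\boxtimes_i\nu^{t_i}X_i$. Frobenius reciprocity gives
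\[ \Ext^*(X_t,X_t')\cong\bigotimes_i\Ext^*(X_i,X_i'). \]
This has dimension at least $2^k$ by Proposition \ref{prop type A}.

The terms of the complex (\ref{eqn koszul}) for $X_t$ and $X_t'$ do not depend on $t$, and its differential is polynomial in $t$. By upper semicontinuity, the bound holds for every $t$, in particular for $t=(\alpha_1,\dots,\alpha_s)$.
\end{proof}

\begin{example} \label{ex fail}
Let $E=\St(3)\times\St(1)$. Let $L$ be the product of the Steinberg module $[-1,0]$ and the trivial module with exponents $0,1$. Then $L$ is simple \cite{BLM}, and it has the same central character as $E$. Its class is
\[ [-1,0]\cdot[0,0]\cdot[1,1]-[-1,0]\cdot[0,1], \]
so $L^{\temp}=0$. By Proposition \ref{prop linear}, the complex $(B\otimes_AP,\sigma_0)$ attached to $L$ is acyclic. It is a bounded complex of projectives, so $\Ext^*(L,E)=0$.
\end{example}

\subsection{An Ext-branching law}
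Write $G_n=GL(n,F)$. A representation of $G_n$ is of Arthur type if it is a product of representations $u_\rho(a,b)$. For such a $\pi$, define $\pi^-$ by replacing each $u_\rho(a,b)$ with $u_\rho(a,b-1)$. The highest right Bernstein--Zelevinsky derivative of $\pi$ is $\nu^{-1/2}\pi^-$, and the highest left derivative is $\nu^{1/2}\pi^-$ \cite{LM,Ch3}. We write $\pi^{(k)}$ and ${}^{(k)}\pi$ for right and left derivatives, and $\deg\pi=n$.

\begin{theorem} \label{thm branching}
Under the hypotheses of Corollary \ref{cor intro branching},
\[ \dim\Ext^*_{G_n}(\pi,\pi')\geq\dim\Ext^*(\pi_1^-,\pi_1')\cdot\dim\Ext^*(\pi_2,(\pi_2')^-)>0 . \]
\end{theorem}

\begin{proof}
The positivity is Theorem \ref{thm GL}. For $t\in\CC$, put $\pi_t=\pi_1\times\nu^t\pi_2$ and $\pi_t'=\pi_1'\times\nu^t\pi_2'$. The restriction of $\pi_t$ to $G_n$ has a finite filtration with layers $Y_k$, $k\geq1$, such that
\[ \Ext^*_{G_n}(Y_k,\pi_t')\cong\Ext^*_{G_{n+1-k}}(\nu^{1/2}\pi_t^{(k)},{}^{(k-1)}\pi_t'); \]
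see \cite[Section 2]{CS}. By the Leibniz rule, the two derivatives have filtrations with layers $\pi_1^{(k_1)}\times\nu^t\pi_2^{(k_2)}$ and ${}^{(l_1)}\pi_1'\times\nu^t\,{}^{(l_2)}\pi_2'$.

Let $t$ be generic. Two such layers can contribute only if their cuspidal supports match, and this forces
\[ \deg\pi_1-k_1=\deg\pi_1'-l_1,\qquad \deg\pi_2-k_2=\deg\pi_2'-l_2 . \]
For non-zero layers, $\deg\pi_1-k_1\geq\deg\pi_1^-=\deg\pi_1'$. So $l_1=0$, and $k_1$ is the order of the highest derivative of $\pi_1$. In the same way $k_2=0$, and $l_2$ is the order of the highest derivative of $\pi_2'$. Since $\deg\pi=\deg\pi'+1$, we have $k_1=l_2+1$. So this pair of layers does occur, and it is the only one that contributes. Hence
\begin{align*}
\Ext^*_{G_n}(\pi_t,\pi_t')&\cong\Ext^*\big(\pi_1^-\times\nu^{t+1/2}\pi_2,\ \pi_1'\times\nu^{t+1/2}(\pi_2')^-\big)\\
&\cong\Ext^*(\pi_1^-,\pi_1')\otimes\Ext^*(\pi_2,(\pi_2')^-).
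\end{align*}
The last step uses the geometric lemma, as in the proof of Theorem \ref{thm GL}.

It remains to specialize to $t=0$. Put $\mathbf G=G_{n+1}\times G_n$, with $G_n$ embedded diagonally. By Frobenius reciprocity,
\[ \Ext^i_{G_n}(\pi_t,\pi_t')\cong\Ext^i_{\mathbf G}\big(C_c^\infty(\mathbf G/G_n),\ \pi_t^\vee\boxtimes\pi_t'\big). \]
Each Bernstein component of $C_c^\infty(\mathbf G/G_n)$ is finitely generated \cite{AAG,AS}. So it has a resolution by finitely generated projective representations. The right hand side is then the cohomology of a complex of finite-dimensional spaces that do not depend on $t$, with differential holomorphic in $t$. Upper semicontinuity gives the theorem.
\end{proof}

For example, take $\pi=u(2,3)$ and $\pi'=\St(3)\times\St(1)\times\chi$, where $\chi$ is a unitary character of $F^\times$. This pair is not relevant in the sense of \cite{GGP}, but it has non-zero Ext-groups.

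\subsection{A remark on the limits of the method}
Theorem \ref{thm main} computes $H_{\cD}(L,L')$ exactly, but for the Ext-groups it gives only a lower bound on the total dimension. The bound is attained for tempered pairs. It is strict when $L=L'$ and $L^{\temp}=0$. We have not determined the differentials in Lemma \ref{lem bound}, nor the individual Ext-groups of unitary representations. Theorem \ref{thm branching} gives only a sufficient condition. Finally, the proofs use Theorem \ref{thm lusztig}, so they do not cover non-geometric parameters.

\end{document}
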